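\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\xb}{{\bf x}}
\newcommand{\dee}{{\rm d}}
\newcommand{\ex}{{\rm e}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\RR}{{\mathcal R}}

\begin{document}

\title{Competing stochastic transitions: An optimal deadline for paths over higher energy barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short pathway over a high barrier can carry most of the early transitions out of a metastable state, even though a longer pathway over a lower barrier wins in the end. We determine how long this can last. For overdamped dynamics in any dimension and at any temperature, we prove that a single-barrier channel of length $L$ delivers by time $t$ at least a universal fraction $\Psi(Dt/L^2)$ of the yield predicted by reaction rate theory, where $D$ is the diffusion coefficient. The height and shape of the barrier do not enter. A competitor with a smaller rate therefore cannot lead after an explicit deadline, and we show that this deadline is optimal for every ratio of the rates. We also prove an upper bound on the yield, which gives a period during which the shorter channel must lead. For weak noise both ends of the resulting crossover window are optimal, and the same window governs the most likely path.
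\end{abstract}

\maketitle

A molecule that changes conformation, a nucleus that grows and a reagent that meets a catalyst often have several ways of reaching their final state. Reaction rate theory (RRT) assigns a constant rate to each way, and at low temperature the largest rate belongs to the lowest barrier \cite{hanggi}. A constant rate ignores the time needed to travel along the pathway. Fitzgerald, Bailey Hass, D\'iaz Leines and Archer \cite{source} showed that this omission can reverse the ranking. Solving the Fokker-Planck equation for a one-dimensional (1D) and a two-dimensional (2D) model, and computing finite-time most likely paths (MLPs), they found that a short route over a high barrier dominates at first. Later studies simulated the crossing statistics of one and two particles in a similar 2D landscape \cite{ahmad1,ahmad2} and recast finite-time paths in the Laplace domain \cite{honour}. The dependence of the dominant route on duration and temperature was also studied, for another model, in Ref.~\cite{kikuchi}.

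Anyone who has to decide whether an experiment or a simulation has run for long enough needs to know when this early stage ends. The studies above address particular potentials. General results are available in limits. As $t\to0$, distance alone decides the outcome \cite{varadhan,linn}. For weak noise there are asymptotic forms of the transient flux and of the distribution of transition path times \cite{shneidman,malinin}. Transition path times have also been calculated for particular barrier shapes \cite{kim,laleman}. We know of no earlier bound on the duration of the early stage that holds at finite temperature and uniformly over barrier shapes.

Here we prove such a bound and show that it cannot be improved. Our key finding is that, as measured by the yield, climbing a barrier and descending the other side is never slower than making two independent descents from its top. If there is no intermediate well, each descent is at least as fast as free diffusion. This holds in any dimension, without assuming that the reaction coordinate is slow or Markovian. We also give a version with an explicit remainder for arbitrary landscapes, and a bound in the opposite direction. Complete proofs of these bounds are in the supplementary information (SI).

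We consider the overdamped dynamics
\begin{equation}
\dot\xb=-\nabla\phi(\xb)+{\bm\eta}
\label{eq:EOM}
\end{equation}
in $n$ dimensions, where the white noise has correlator $2D\delta_{ij}\delta(t-t')$. The mobility is one, so $D=k_BT=1/\beta$. With the density written as $\rho=u\,\ex^{-\beta\phi}$, the Fokker-Planck equation is
\begin{equation}
\partial_tu=\LL u,\qquad \LL=D\nabla^2-\nabla\phi\cdot\nabla .
\label{eq:FP}
\end{equation}

A \emph{channel} is a bounded region $\Omega$ whose boundary consists of an inlet A, an absorbing outlet B and, possibly, reflecting walls. It is empty at $t=0$. The reactant state feeds it through the condition $u=c(t)$ on A, where $c$ is any positive nonincreasing function with $C(t)=\int_0^tc\,\dee\sigma$ finite. A constant $c$ describes a large equilibrated reservoir, and a decreasing $c$ one that is being depleted. We will see that a single particle released at a point in 1D is also of this form.

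The \emph{yield} $Y(t)$ is the amount absorbed at B by time $t$, and the rate $k$ is the steady flux for $c=1$. RRT predicts the yield $kC(t)$, so the finite-time effects are contained in
\begin{equation}
Q(t)=\frac{Y(t)}{k\,C(t)} .
\end{equation}

We measure progress by a reaction coordinate $\xi(\xb)$ with values in $[-a,b]$, equal to $-a<0$ on A and to $b>0$ on B. Its range is $L=a+b$, and $\xi=0$ is the dividing surface. On the walls we require $\xi\,\partial_\nu\xi\le0$, with $\nu$ the outward normal, so that they do not push the system towards this surface. The mean velocity of $\xi$ is $\LL\xi$. We call $\Omega$ a \emph{single-barrier channel of length} $L$ if
\begin{equation}
|\nabla\xi|\ge1\quad\text{and}\quad \xi\,\LL\xi\ge0\quad\text{in }\Omega .
\label{eq:single}
\end{equation}
In 1D this covers every potential that rises and then falls, with $L$ the distance from A to B. In a straight tube $-a<x<b$ it covers every potential with $x\,\partial_x\phi\le0$, however $\phi$ depends on the other $n-1$ coordinates. Some restriction of this kind is needed, because a deep intermediate well delays the yield without lowering $k$.

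Our main result is that \emph{every single-barrier channel satisfies, for all $n$, $D$ and $t$,}
\begin{equation}
\Psi(\theta)\le Q(t)\le1,\qquad \theta=Dt/L^2,
\label{eq:lower}
\end{equation}
where
\begin{equation}
\Psi(\theta)=1-\frac1{2\theta}+\frac{16}{\pi^3\theta}\sum_{j=0}^\infty
\frac{(-1)^j\,\ex^{-(2j+1)^2\pi^2\theta/4}}{(2j+1)^3}.
\label{eq:Psi}
\end{equation}
\emph{No larger function can replace $\Psi$.} The function $\Psi$ increases strictly from 0 to 1. It exceeds $1-1/(2\theta)$, and $\Psi\sim16\pi^{-1/2}\theta^{3/2}\ex^{-1/(4\theta)}$ as $\theta\to0$. In particular, the RRT yield is too large by a fraction of at most $L^2/(2Dt)$, however high the barrier is.

The proof reduces to the case $c=1$, for which we call the yield $N(t)$. Let $M(t)$ be the net amount that has crossed the dividing surface. Let $\tau_A$ and $\tau_B$ be independent times for free diffusion, started at a reflecting wall, to cover the distances $a$ and $b$. We write $\EE$ for the average over these times and set all amounts to zero for $t<0$. Material that has crossed drains to B at least as quickly as by free diffusion, which gives
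\begin{equation}
N(t)\ge\EE\,M(t-\tau_B).
\label{eq:step1}
\end{equation}
This step is in the spirit of the classical comparison theorems for diffusions \cite{ikeda}. It cannot be applied to the climb, where the force has the wrong sign.

To treat the climb we use a second experiment, in which the product side $\xi>0$ starts full, B is a reservoir and A absorbs. Detailed balance, which also underlies the known symmetry between forward and backward transition times \cite{bhb}, implies that the amount absorbed at A is exactly the same function $M(t)$. The climb has now become a descent, so
\begin{equation}
M(t)\ge\EE\,K(t-\tau_A),
\label{eq:step2}
\end{equation}
where $K$ is the net amount that crosses the dividing surface in the second experiment. Like an integrated reactive flux \cite{chandler}, $K$ is given by an autocorrelation function, and this forces $K(t)\ge kt$. With $z_+=\max(z,0)$ we obtain
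\begin{equation}
N(t)\ge k\,\EE\,(t-\tau_A-\tau_B)_+ .
\label{eq:two}
\end{equation}
The right-hand side is smallest when the dividing surface is at one end of the channel, and this gives Eq.~\eqref{eq:lower}. Since $\dot N/k$ is the distribution function of the transition path time, letting $t\to\infty$ in Eq.~\eqref{eq:two} also shows that the mean of this time is at most $(a^2+b^2)/(2D)$ in every dimension.

The argument can be run in the opposite direction. Put $\ell=L/\max|\nabla\xi|$ and $V=\int_{-a}^b\bar f\,\dee r$, where $\bar f$ is any bounded function with $|\LL\xi|\le\bar f(\xi)|\nabla\xi|^2$. In 1D, $\ell=L$ and $V$ is the sum of the forward and backward barrier heights. Then \emph{every single-barrier channel with $\partial_\nu\xi=0$ on its walls satisfies}
\begin{equation}
Q(t)\le4\left(1+\theta^{-2}\right)\exp\left[-\frac{(\ell-Vt/\ell)_+^2}{4Dt}\right].
\label{eq:upper}
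\end{equation}

Now let two channels be fed by the same $c(t)$, with rates $k_1<k_2$. Suppose that channel 2 has a single barrier and length $L_2$. We assume nothing about the landscape in channel 1, since $Q\le1$ holds for any channel. Equation~\eqref{eq:lower} gives $Y_2/Y_1\ge(k_2/k_1)\Psi(Dt/L_2^2)$. Hence \emph{channel 2 has the larger yield at all times after}
\begin{equation}
t_*=\frac{L_2^2}{D}\,\Psi^{-1}\!\left(\frac{k_1}{k_2}\right).
\label{eq:deadline}
\end{equation}
This deadline is at most $L_2^2/[2D(1-k_1/k_2)]$, and
\begin{equation}
t_*\sim\frac{L_2^2}{4D\ln(k_2/k_1)}\qquad\text{as }k_1/k_2\to0 .
\end{equation}

The deadline is optimal. \emph{Given any $n$, $D$, $L_1<L_2$, $k_1/k_2<1$ and $t<t_*$, there are two smooth single-barrier channels with these data such that channel 1 has the higher barrier and, for constant $c$, $Y_1(t)>Y_2(t)$.} In the extremal examples the lower barrier is narrow, lies next to the inlet, and is followed by a long plateau.

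Conversely, suppose that channel 1 also has a single barrier and that Eq.~\eqref{eq:upper} applies to channel 2. Then channel 1 leads whenever $(k_1/k_2)\Psi(Dt/L_1^2)$ exceeds the right-hand side of Eq.~\eqref{eq:upper} for channel 2. If $L_1<\ell_2$, this explicit condition holds throughout an initial period, and $Y_1/Y_2\to\infty$ as $t\to0$.

Consider first the 1D geometry of Ref.~\cite{source}. A particle starts at the middle one, $x_0$, of three minima, and we stop it when it reaches either of the others. Expanding in the eigenfunctions $\varphi_j$ of $-\LL$ with absorbing ends, whose eigenvalues $\lambda_j$ are positive, gives
\begin{equation}
u(x_0,t)=\sum_j\varphi_j(x_0)^2\,\ex^{-\lambda_jt}.
\end{equation}
This is positive, decreasing and integrable, so it is an admissible $c(t)$ for the two intervals that meet at $x_0$. All of our bounds therefore apply, with $Y_i(t)$ the probability of having stopped at end $i$ by time $t$.

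In this geometry the weak-noise limit is simple. Set $\phi(x_0)=0$ and let the barrier heights be $\Delta_1=\Delta_2+\delta$, with $\delta>0$ and $L_1<L_2$. Since $k^{-1}=\beta\int\ex^{\beta\phi}\dee x$, we have $-D\ln k_i\to\Delta_i$ as $D\to0$. By Eqs.~\eqref{eq:lower} and \eqref{eq:upper}, every limit point $S_i(t)$ of $-4D\ln(Y_i/C)$ obeys
\begin{equation}
\frac{(\ell_i-V_it/\ell_i)_+^2}{t}\le S_i(t)-4\Delta_i\le\frac{L_i^2}{t},
\label{eq:S}
\end{equation}
here with $\ell_i=L_i$. Thus \emph{the higher barrier dominates exponentially for $t<t_-$ and the lower one for $t>t_+$,} where $t_\pm$ are the unique positive roots of
\begin{equation}
\begin{split}
L_1^2+4\delta t_-&=(\ell_2-V_2t_-/\ell_2)_+^2,\\
L_2^2-4\delta t_+&=(\ell_1-V_1t_+/\ell_1)_+^2 .
\end{split}
\label{eq:window}
\end{equation}
Both times are optimal. For each $t$ between them, either channel can be made to dominate by changing the shapes of the barriers while keeping all $L_i$, $\Delta_i$ and $V_i$ fixed.

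In two or more dimensions the routes need not be separated by walls, and Eq.~\eqref{eq:single} may fail in parts of the landscape. We then treat the whole region between reactant and product as one channel. \emph{For any potential, without assuming Eq.~\eqref{eq:single},}
\begin{equation}
Q(t)\ge\Psi(\theta)-\frac{\RR}{kt},
\label{eq:general}
\end{equation}
where
\begin{equation}
\RR=\int_\Omega\left[(1-|\nabla\xi|^2)_++\beta(-\xi\LL\xi)_+\right]\ex^{-\beta\phi}\,\dee^n\xb .
\label{eq:R}
\end{equation}
Violations of Eq.~\eqref{eq:single} thus count only with their Boltzmann weight.

Transition paths leave the inlet at the rate $kc(t)$, and their law does not depend on when they leave \cite{tpt,lu}. Take any family of them, such as those passing on one side of a maximum of $\phi$, and suppose it carries a fraction $\alpha$ of the steady flux. Its yield is at most $\alpha kC(t)$, the amount that has set out. Its share of the total yield is therefore at most
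\begin{equation}
\frac{\alpha}{\Psi(\theta)-\RR/(kt)}
\end{equation}
whenever the denominator is positive. This bounds the over-representation of every mechanism at once.

Finally, we show that the window \eqref{eq:window} also governs the MLP between two minima $\xb_0$ and $\xb_1$ of a smooth potential in any dimension, with no need for Eq.~\eqref{eq:single}. The MLP minimizes the action ${\cal S}=\int_0^t|\dot\xb+\nabla\phi|^2\dee\sigma$ \cite{fw,source}. Let route $i$ be a family of curves from $\xb_0$ to $\xb_1$, each of which has length at least $\ell_i>0$ and reaches a height of at least $\Delta_i$ above $\phi(\xb_0)=0$. Suppose that one of them, of length $L_i$, is a minimum energy path, which climbs along $\nabla\phi$ to height $\Delta_i$ and then descends along $-\nabla\phi$. Put $V_i=2\Delta_i-\phi(\xb_1)$. Then \emph{the infimum $S_i(t)$ of the action on route $i$ obeys Eq.~\eqref{eq:S}.}

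For the upper bound, follow the minimum energy path with speed $|\nabla\phi|+L_i/t$. This takes at most a time $t$, and any spare time is spent at $\xb_0$ at no cost. The integrand of $\cal S$ is $(L_i/t)^2+4\dot\phi$ uphill and $(L_i/t)^2$ downhill, so ${\cal S}\le4\Delta_i+L_i^2/t$.

For the lower bound, take any path on the route and put $X=\int_0^t|\dot\xb|^2\dee\sigma$. The Cauchy-Schwarz inequality gives $X\ge\ell_i^2/t$ and $X\int_0^t|\nabla\phi|^2\dee\sigma\ge(\int_0^t|\dot\phi|\,\dee\sigma)^2\ge V_i^2$. Hence
\begin{equation}
{\cal S}\ge2\phi(\xb_1)+X+\frac{V_i^2}{X}
=4\Delta_i+\Big(\sqrt X-\frac{V_i}{\sqrt X}\Big)^2 .
\end{equation}
The expression in brackets increases with $X$, which proves the claim. In particular, the MLP cannot take the higher route once $t>L_2^2/(4\delta)$.

We have shown that the early dominance of a higher barrier ends by a time that depends only on the diffusion coefficient, the ratio of the two rates and the length of the channel that wins in the end, provided this channel has a single barrier. Equation~\eqref{eq:deadline} is the best bound in terms of these data. Our finite-temperature results for $n\ge2$ assume an inlet in local equilibrium; a start from a single point is covered there only at the level of the action. We also do not claim that the lead changes only once before the deadline. Within this setting, the results say how long an observation must last. A single-barrier pathway that has delivered less than a fraction $\alpha$ of its RRT yield by time $t$ must be longer than $[Dt/\Psi^{-1}(\alpha)]^{1/2}$.

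\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section*{Supplementary information for:\\
Competing stochastic transitions: An optimal deadline for paths over higher energy barriers}

\section{Setting and reduction to a constant source}

The region $\Omega$ is a bounded Lipschitz domain, and A and B are disjoint closed parts of its boundary with positive surface measure (end points if $n=1$). The functions $\phi$ and $\nabla\xi$ are Lipschitz up to the boundary, and the set $\xi=0$ has zero volume. Inequalities involving $\LL\xi$ are meant almost everywhere. We write $\chi$ for the indicator function of $\xi>0$, a hat for the Laplace transform in time, and
\begin{equation}
\langle f,g\rangle=\int_\Omega fg\,\ex^{-\beta\phi}\dee^n\xb,\qquad
\|f\|^2=\langle f,f\rangle,\qquad
\cE(f,g)=D\int_\Omega\nabla f\cdot\nabla g\;\ex^{-\beta\phi}\dee^n\xb .
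\end{equation}
Let $P_t$ be the semigroup generated by $\LL$ with absorption on A and B and reflection on the walls. It is self-adjoint for this inner product, with spectrum in $[0,1]$. Let $q$ be the committor, that is, the stationary solution with $q=0$ on A and $q=1$ on B. Put $p=1-q$. The steady flux is $k=\cE(q,q)$.

The solution of Eq.~\eqref{eq:FP} with $u=1$ on A, $u=0$ on B and initial value $u_0$ is $u_t=p+P_t(u_0-p)$. If $0\le u_0\le1$, then $0\le u_t\le1$ by the maximum principle. Let $N(t)$ be the amount absorbed at B. For any $\psi\in H^1(\Omega)$ that vanishes on A and has a constant value $\psi_B$ on B, Green's formula gives the balance law
\begin{equation}
\frac{\dee}{\dee t}\langle u_t,\psi\rangle+\psi_B\dot N=-\cE(u_t,\psi).
\label{eq:balance}
\end{equation}
Take $\psi=q$. Since $u_t-p$ vanishes on A and B, we have $\cE(u_t,q)=\cE(p,q)=-k$, and so
\begin{equation}
N(t)=kt-\langle u_t-u_0,q\rangle .
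\label{eq:N}
\end{equation}

Now let $u_0=0$ and $J=\dot N$. A nonnegative solution has a nonnegative flux through an absorbing boundary. Applying this to $u_t$ and to $u_{t+h}-u_t=P_tu_h\ge0$ shows that $J$ is nonnegative and nondecreasing. Its limit is $k$. By linearity, a general source gives $Y(t)=\int_0^tc(t-\sigma)J(\sigma)\,\dee\sigma$. Both factors are nondecreasing in $\sigma$, so Chebyshev's integral inequality gives $Y\ge CN/t$. Also $Y\le CJ(t)$. For every channel we therefore have
\begin{equation}
\frac{N(t)}{kt}\le Q(t)\le\frac{J(t)}{k}\le1,\qquad
J(t)\le\ex^{st}s\hat J(s)=\ex^{st}s^2\hat N(s)\quad(s>0).
\label{eq:reduce}
\end{equation}

\section{Comparison with a descent from the barrier top}

Let $0\le u_0\le1$ with $\chi u_0=0$. The net amount that has crossed the dividing surface is $M(t)=N(t)+\langle u_t,\chi\rangle$. Both $N$ and $M$ are continuous and vanish at $t=0$, and we extend them by zero to $t<0$. For a bounded measurable function $f$ on $[0,b]$, let $\tau$ be the time at which the 1D diffusion $\dot r=f(r)+\eta$, started and reflected at $0$, first reaches $b$. We call $\tau$ the descent time with drift $f$. We prove three statements, valid for all $t$.

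\begin{enumerate}
\item[(i)] If $f=0$, then $N(t)\ge\EE M(t-\tau)-\RR_B$, where $\RR_B$ is the part of the integral \eqref{eq:R} over $\xi>0$.
\item[(ii)] If $|\nabla\xi|\ge1$ and $\LL\xi\ge f(\xi)|\nabla\xi|^2$ on $\xi>0$, then $N(t)\ge\EE M(t-\tau)$.
\item[(iii)] If $|\nabla\xi|\le1$ and $\LL\xi\le f(\xi)|\nabla\xi|^2$ on $\xi>0$, and $\partial_\nu\xi=0$ on the walls, then $N(t)\le\EE M(t-\tau)$.
\end{enumerate}

Let $\zeta$ be smooth and nondecreasing, with $\zeta(t)=0$ for $t\le0$ and $\zeta(t)=1$ for $t\ge\epsilon$. Define $w(r,t)=\EE_r\,\zeta(t-\tau)$, where the subscript means that the 1D diffusion starts at $r$. This function is smooth in $t$ and has a bounded second derivative in $r$. With dots and primes denoting derivatives in $t$ and $r$, it solves the backward equation
\begin{equation}
\dot w=Dw''+fw',\qquad w'(0,t)=0,\qquad w(b,t)=\zeta(t),\qquad w(r,0)=0 .
\end{equation}
By its definition $0\le w\le1$ and $\dot w\ge0$. Integrating $(D\ex^{\beta\int_0^rf}w')'=\ex^{\beta\int_0^rf}\dot w$ from $r=0$ shows that $w'\ge0$.

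Fix $t>0$. For $0\le\sigma\le t$ we use the test function
\begin{equation}
\psi(\xb,\sigma)=\chi(\xb)\left[w(\xi(\xb),t-\sigma)-w(0,t-\sigma)\right].
\end{equation}
It vanishes near A, and $\psi_B=\zeta(t-\sigma)-w(0,t-\sigma)$. Because $w'(0,\cdot)=0$, both $\psi$ and $\nabla\psi$ are continuous across $\xi=0$, so $\LL\psi$ has no singular part there. The chain rule gives
\begin{equation}
(\partial_\sigma+\LL)\psi=\chi\,\dot w(0,t-\sigma)+g,\qquad
g=\chi\left[(|\nabla\xi|^2-1)\,\dot w+(\LL\xi-f(\xi)|\nabla\xi|^2)\,w'\right],
\end{equation}
where $\dot w$ and $w'$ in $g$ are evaluated at $(\xi,t-\sigma)$. Integration by parts gives
\begin{equation}
-\cE(u_\sigma,\psi)=\langle u_\sigma,\LL\psi\rangle+W,\qquad
W=-D\int_{\rm walls}u_\sigma\,\chi\,w'\,\partial_\nu\xi\;\ex^{-\beta\phi}\,\dee S\ \ge0 .
\end{equation}
There is no term from B because $u_\sigma=0$ there. The balance law \eqref{eq:balance}, with the time dependence of $\psi$ included, becomes
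\begin{equation}
\frac{\dee}{\dee\sigma}\langle u_\sigma,\psi\rangle+\psi_B\dot N
=\dot w(0,t-\sigma)\langle u_\sigma,\chi\rangle+\langle u_\sigma,g\rangle+W .
\end{equation}

We integrate this over $0<\sigma<t$. The first term contributes nothing, since $\chi u_0=0$ and $\psi(\cdot,t)=0$. Integrating by parts, the second term gives $\int_0^t[\dot\zeta(t-\sigma)-\dot w(0,t-\sigma)]N(\sigma)\,\dee\sigma$. Collecting the terms with $\dot w(0,\cdot)=\EE\,\dot\zeta(\cdot-\tau)$, we obtain the identity
\begin{equation}
\int_0^t\dot\zeta(t-\sigma)\left[N(\sigma)-\EE M(\sigma-\tau)\right]\dee\sigma
=\int_0^t\left[\langle u_\sigma,g\rangle+W\right]\dee\sigma .
\label{eq:identity}
\end{equation}
As $\epsilon\to0$ the left-hand side tends to $N(t)-\EE M(t-\tau)$.

In case (ii) we have $g\ge0$ and $W\ge0$. In case (iii) we have $g\le0$ and $W=0$. This proves both statements. In case (i), $Dw'(r,\cdot)=\int_0^r\dot w\,\dee r'$, and hence
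\begin{equation}
\int_0^t\dot w(r,\sigma)\,\dee\sigma\le1,\qquad
\int_0^tw'(r,\sigma)\,\dee\sigma=\beta\int_0^rw(r',t)\,\dee r'\le\beta r .
\end{equation}
Together with $0\le u_\sigma\le1$ and $W\ge0$, these bounds show that the right-hand side of Eq.~\eqref{eq:identity} is at least $-\RR_B$. This proves (i).

\section{Lower bound on the yield}

Put $v=\chi-q$. From now on $N$ and $M$ refer to the first experiment, in which $u_0=0$ and $u_t=(1-P_t)p$. By Eq.~\eqref{eq:N},
\begin{equation}
M(t)=kt-\langle u_t,q\rangle+\langle u_t,\chi\rangle=kt+\langle(1-P_t)p,v\rangle .
\end{equation}
The second experiment is the solution $\tilde u_t=q+P_tv$. It equals 0 on A and 1 on B, and $\tilde u_0=\chi$. The preceding section applies to it once we exchange A with B, $p$ with $q$, and $\xi$ with $-\xi$. Since $\tilde u_t-\tilde u_0=-(1-P_t)v$, the amount absorbed at A is
\begin{equation}
kt-\langle\tilde u_t-\tilde u_0,p\rangle=kt+\langle(1-P_t)v,p\rangle=M(t),
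\end{equation}
where the last step uses the self-adjointness of $P_t$. The net amount that has crossed into $\xi<0$ is
\begin{equation}
K(t)=M(t)+\langle\tilde u_t-\tilde u_0,1-\chi\rangle=kt+\langle(1-P_t)v,v\rangle ,
\end{equation}
because $p-(1-\chi)=v$. The spectrum of $P_t$ lies in $[0,1]$, so
\begin{equation}
kt\le K(t)\le kt+\|v\|^2\qquad(t\ge0).
\label{eq:K}
\end{equation}

Applying (i) to both experiments gives $N(t)\ge\EE M(t-\tau_B)-\RR_B$ and $M(t)\ge\EE K(t-\tau_A)-\RR_A$, where $\RR_A=\RR-\RR_B$. Both inequalities hold trivially for negative $t$. Therefore
\begin{equation}
N(t)\ge k\,\EE(t-\tau_A-\tau_B)_+-\RR .
\label{eq:twoR}
\end{equation}
For a single-barrier channel $\RR=0$, and we have Eqs.~\eqref{eq:step1}--\eqref{eq:two}. Using (ii) instead of (i) shows that Eq.~\eqref{eq:two} also holds for descent times with drift, provided the hypotheses of (ii) hold on each side.

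Let $\tau_L$ be the time for free diffusion started at 0 to leave $(-L,L)$. The distance from the origin first reaches $a$ after a time distributed as $\tau_A$. The particle must then move at least a distance $b$ from its position at that moment, which takes an independent time distributed as $\tau_B$. So the three times can be realized together with $\tau_A+\tau_B\le\tau_L$. The survival probability of $\tau_L$ is the standard series
\begin{equation}
{\rm Prob}(\tau_L>t)=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^j}{2j+1}\,\ex^{-(2j+1)^2\pi^2\theta/4}.
\end{equation}
Integrating it, and using $\EE\tau_L=L^2/(2D)$, gives
\begin{equation}
\EE(t-\tau_L)_+=t\,\Psi(\theta).
\label{eq:PsiE}
\end{equation}
Equations~\eqref{eq:reduce}, \eqref{eq:twoR} and \eqref{eq:PsiE} prove Eqs.~\eqref{eq:general} and \eqref{eq:lower}. Equation~\eqref{eq:PsiE} also shows that $\Psi$ increases strictly from 0 to 1 and exceeds $1-1/(2\theta)$. Its form for small $\theta$ follows by integrating the leading image term, ${\rm Prob}(\tau_L\le t)\sim2\,{\rm erfc}[1/(2\sqrt\theta)]$.

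\section{Upper bound on the yield}

We prove Eq.~\eqref{eq:upper}. We may assume $Vt<\ell^2$, since otherwise it follows from $Q\le1$.

We first bound $\|v\|$. By Eq.~\eqref{eq:single}, $\LL(\xi_+^2/2)=\chi(D|\nabla\xi|^2+\xi\LL\xi)\ge D\chi|\nabla\xi|^2$. Multiply by $p^2$ and integrate by parts. The boundary terms vanish, because $\xi_+=0$ near A, $p=0$ on B and $\partial_\nu\xi=0$ on the walls. Thus
\begin{equation}
D\|\chi p\nabla\xi\|^2\le-\cE(p^2,\xi_+^2/2)\le2Db\,\|\chi p\nabla\xi\|\,\|\chi\nabla q\| .
\end{equation}
As $\chi v=\chi p$ and $|\nabla\xi|\ge1$, we get $\|\chi v\|\le2b\|\chi\nabla q\|$. The same argument on $\xi<0$ gives $\|(1-\chi)v\|\le2a\|(1-\chi)\nabla q\|$. Adding the squares gives $\|v\|^2\le4L^2k/D$.

Next put $\lambda=\max|\nabla\xi|$. The coordinate $\xi/\lambda$ has range $\ell$ and satisfies the hypotheses of (iii) on the two sides, with the drifts $f(r)=\lambda\bar f(\pm\lambda r)\ge0$. The integrals of these two drifts add up to $V$. Let $\bar\tau_A$ and $\bar\tau_B$ be the corresponding independent descent times. Applying (iii) to both experiments gives $N(t)\le\EE K(t-\bar\tau_A-\bar\tau_B)$. By Eq.~\eqref{eq:K},
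\begin{equation}
s^2\hat N(s)\le k\left(1+4sL^2/D\right)\EE\,\ex^{-s\bar\tau_A}\;\EE\,\ex^{-s\bar\tau_B}.
\label{eq:Lap}
\end{equation}

For each descent, $\EE\,\ex^{-s\bar\tau}$ is the reciprocal of the value at the far end of the solution of $Dy''+fy'=sy$ with $y(0)=1$ and $y'(0)=0$. Put $\omega=\sqrt{s/D}$ and write $y=(y_++y_-)/2$, where $y_\pm$ are the solutions with $y_\pm(0)=1$ and $y_\pm'(0)=\pm\omega$. The logarithmic derivative $z$ of a solution obeys
\begin{equation}
Dz'=s-Dz^2-fz .
\end{equation}
Since $f\ge0$, $z$ cannot leave either of the intervals $[-\omega,\omega]$ and $(0,\omega]$. The first fact shows that $y_->0$, so $y\ge y_+/2$. The second applies to $z=y_+'/y_+$, which starts at $\omega$. For this $z$ we integrate $f=s/z-Dz-D(\ln z)'$ along the descent. The last term contributes a nonnegative amount.

Let $Z$ be the sum of the integrals of $z$ over the two descents, whose total length is $\ell$. By the Cauchy-Schwarz inequality, the integrals of $1/z$ sum to at least $\ell^2/Z$. We conclude that
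\begin{equation}
V\ge\frac{s\ell^2}{Z}-DZ,\qquad
\EE\,\ex^{-s\bar\tau_A}\;\EE\,\ex^{-s\bar\tau_B}\le4\,\ex^{-Z}.
\label{eq:Z}
\end{equation}
Now choose
\begin{equation}
Z_*=\frac{\ell^2-Vt}{2Dt},\qquad
s=\frac{DZ_*^2+VZ_*}{\ell^2}=\frac{\ell^4-V^2t^2}{4D\ell^2t^2}.
\end{equation}
The first inequality in Eq.~\eqref{eq:Z} then gives $Z\ge Z_*$. Moreover $st-Z_*=-(\ell-Vt/\ell)^2/(4Dt)$ and $4sL^2/D\le\theta^{-2}$. Inserting Eqs.~\eqref{eq:Lap} and \eqref{eq:Z} into Eq.~\eqref{eq:reduce} proves Eq.~\eqref{eq:upper}.

\section{Extremal potentials at finite temperature}

It is enough to give 1D examples, since they extend to straight tubes of unit cross-section with $\phi$ independent of the transverse coordinates. Let a channel be the interval $0<x<L$, with the inlet at $0$. Put $I(x)=\beta\int_0^x\ex^{\beta\phi}\dee x'$, so that $k=1/I(L)$.

Let $y$ solve $\LL y=sy$, with $y=0$ and $D\ex^{-\beta\phi}y'=1$ at $x=0$. The function $s\hat u$ solves the same equation with end values 1 and 0. The Wronskian of these two solutions, weighted by $D\ex^{-\beta\phi}$, is constant, and comparing its values at the two ends gives $s\hat J(s)=1/y(L)$. Since $(D\ex^{-\beta\phi}y')'=s\,\ex^{-\beta\phi}y$, we have $y'>0$ and $y\ge I$. If $\phi$ is constant on $[d,L]$, it follows that $y(L)\ge I(d)\cosh[(L-d)\omega]$, and so
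\begin{equation}
s^2\hat N(s)=s\hat J(s)\le\frac1{I(d)\cosh[(L-d)\omega]} .
\label{eq:plateau}
\end{equation}

For channel 2 take $\phi=h\,G(x/d)$. Here $G$ is smooth, rises from $G(0)=0$ to 1, equals 1 on $[1/3,2/3]$, then falls, and vanishes for arguments of 1 or more. This is a single-barrier channel with $\xi=x-d/2$. For fixed $d$ we have $I(d)\ge\beta d\,\ex^{\beta h}/3$, so $I(L_2)/I(d)\to1$ as $h\to\infty$. Take a sequence with $d\to0$ and with $h\to\infty$ quickly enough that this ratio tends to 1. Along it, Eq.~\eqref{eq:plateau} gives
\begin{equation}
\limsup\frac{\hat N_2(s)}{k_2}\le\frac1{s^2\cosh(L_2\omega)} .
\end{equation}
By Eq.~\eqref{eq:PsiE}, the right-hand side is the Laplace transform of $t\Psi(Dt/L_2^2)$. The difference $N_2(t)/k_2-t\Psi(Dt/L_2^2)$ is nonnegative by Eq.~\eqref{eq:lower}, its derivative is bounded by 1, and its Laplace transform tends to zero. It therefore tends to zero for every $t$. This proves that $\Psi$ cannot be increased at any value of $\theta$.

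For channel 1 take $\phi=h_1\sin^2(\pi x/L_1)$. Then $1/k_1$ is a continuous, increasing and unbounded function of $h_1$, and it is $o(\ex^{\beta h_1})$. On the other hand $1/k_2\ge\beta d\,\ex^{\beta h}/3$. If $h$ grows quickly enough along our sequence, the choice $h_1=h$ would thus give $k_1>k_2$. Any prescribed ratio $k_1/k_2<1$ is then attained at some $h_1>h$, so channel 1 has the higher barrier.

We now use Eq.~\eqref{eq:two} for channel 1, with the drift $f=|\phi'|$ on each side. Each descent has mean duration
\begin{equation}
\EE\tau=\beta\int_0^{L_1/2}\dee r\int_0^r\dee r'\,\exp\Big(-\beta\int_{r'}^rf\Big),
\end{equation}
which tends to zero as $h_1\to\infty$ by dominated convergence. Hence $N_1(t)/k_1\to t$. For constant $c$ we find
\begin{equation}
\frac{Y_1(t)}{Y_2(t)}\longrightarrow\frac{k_1/k_2}{\Psi(Dt/L_2^2)} .
\end{equation}
The limit exceeds 1 for every $t<t_*$, which proves that the deadline \eqref{eq:deadline} is optimal.

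\section{Extremal potentials for weak noise}

Fix $L$ and $V>\Delta>0$, and set $\phi(0)=0$. We use two shapes. The \emph{tent} rises to height $\Delta$ with slope $F=V/L$ and then falls with slope $-F$. The \emph{spike} is the same tent compressed into $[0,d]$ and followed by a plateau. Both have the prescribed $L$, $\Delta$ and $V$.

For the spike, we use Eqs.~\eqref{eq:reduce} and \eqref{eq:plateau} with $\omega=(L-d)/(2Dt)$. This gives $Y/C\le2\,\ex^{-(L-d)^2/(4Dt)}/I(d)$. As $D\ln I(d)\to\Delta$,
\begin{equation}
S(t)\ge4\Delta+(L-d)^2/t .
\end{equation}
For small $d$ this is arbitrarily close to the upper bound in Eq.~\eqref{eq:S}.

For the tent, we use Eq.~\eqref{eq:two} with the constant drift $F$. Removing the reflection can only lengthen each descent. Without it, the two descent times add up to the first passage time over a distance $L$ for diffusion with drift $F$. This passage has occurred by time $t'$ if the position at time $t'$ exceeds $L$. For every $t'<t$ we therefore have
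\begin{equation}
N(t)\ge\frac k2\,(t-t')\,{\rm erfc}\left(\frac{L-Ft'}{\sqrt{4Dt'}}\right).
\end{equation}
Using Eq.~\eqref{eq:reduce}, and letting $D\to0$ and then $t'\to t$, gives $S(t)\le4\Delta+(L-Vt/L)_+^2/t$. The tent thus attains the lower bound in Eq.~\eqref{eq:S}.

It remains to compare the two channels. The function $L_1^2+4\delta t-(\ell_2-V_2t/\ell_2)_+^2$ is increasing, and the function $(\ell_1-V_1t/\ell_1)_+^2+4\delta t-L_2^2$ is convex. If $L_1<\ell_2$, both are negative at $t=0$ and tend to infinity. Each therefore changes sign exactly once, at $t_-$ and $t_+$ respectively. In 1D, a tent in channel 1 and a sufficiently narrow spike in channel 2 give $S_1(t)<S_2(t)$ at any chosen $t<t_+$. A sufficiently narrow spike in channel 1 and a tent in channel 2 give $S_2(t)<S_1(t)$ at any chosen $t>t_-$. Neither end of the window \eqref{eq:window} can be improved.

\end{document}
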